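\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\caF}{\mathcal F}
\newcommand{\caN}{\mathcal N}
\newcommand{\caW}{\mathcal W}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\sfs}{\mathsf s}

\title{A Short Proof of Poisson Statistics in the Quantum Sun model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Quantum Sun model, a finite bath is coupled to a chain of disordered spins, and the coupling decays as $\alpha^i$ with the distance $i$. De Roeck and Hannani proved that the level statistics at the center of the spectrum are Poissonian if $\alpha$ is small enough. We give a short, self-contained proof, valid for all $\alpha<1/(2\sqrt e)\approx0.303$. One inequality for determinants replaces the multiscale analysis of resonances, and a small Gaussian perturbation of the disorder removes the need for moments beyond the second.
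\end{abstract}

\section{Model and results}

\subsection{Introduction}

The eigenvalues of a localized random operator are expected to form, locally, a Poisson process. For the Anderson model, Minami \cite{Minami} proved this by cutting the operator into almost independent pieces and bounding the probability that one piece has two close eigenvalues. Neither step carries over readily to many-body systems, where $2^n$ eigenvalues are governed by only $O(n)$ random variables. For \emph{classical} random spin systems, whose energies are explicit, Poisson statistics are known under the name of the local REM conjecture \cite{BCMN,BK}. The proofs there go through moments of all orders.

The Quantum Sun model is an interacting quantum system that arose in the study of the avalanche instability of many-body localization \cite{DRHuv,LHDR,SV}; see \cite{Huveneers} for an introduction to that subject. De Roeck and Hannani \cite{DRH} proved that its level statistics are Poissonian at small coupling, and theirs is the only proof we know of. It has two long parts. The first follows clusters of close eigenvalues from scale to scale, using analytic perturbation theory and the Remez and Cartan inequalities. The second computes all moments of the eigenvalue process, using the Brascamp--Lieb inequality and a classification of the linear relations among spin configurations.

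In the present paper we replace each of these parts by a short argument. No result of \cite{DRH} is used. The ideas that we take from that work and from elsewhere are identified in Section \ref{sec:outline}.

\subsection{The model}

Fix $n_B\geq1$ and a Hermitian matrix $H_B$ on $(\bbC^2)^{\otimes n_B}$, the \emph{bath}. Write $X_i,Z_i$ for the Pauli matrices of the $i$-th spin. For $n\geq n_B$ and $\alpha\geq0$, the Hamiltonian on $(\bbC^2)^{\otimes n}$ is
\begin{equation}\label{eq:model}
H_n=H_B+\sum_{i=n_B+1}^n\left(h_iZ_i+\alpha^{i-n_B}g_iX_1X_i\right).
\end{equation}
The variables $h_i,g_i$ are independent and uniform on $[-\frac12,\frac12]$, with variance $\sfs^2=\frac1{12}$. We let $\caF_n$ be the $\sigma$-algebra generated by those with $i\leq n$, and we set
\[
\alpha_*:=\frac1{2\sqrt e}=0.3032\ldots
\]

\subsection{Level statistics}

Our hypothesis on the bath is that of \cite{DRH}.

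\begin{assumption}\label{ass}
The eigenvalues $E^{(B)}_j$ of $H_B$ satisfy $E^{(B)}_i\neq E^{(B)}_j$ for $i\neq j$, and $E^{(B)}_i\neq-E^{(B)}_j$ for all $i,j$. Equivalently, $H_B\oplus(-H_B)$ has simple spectrum.
\end{assumption}

Let $E_1\leq\dots\leq E_{2^n}$ be the eigenvalues of $H_n$, and define
\[
\xi_n:=\sum_{j=1}^{2^n}\delta_{E_j/w_n},\qquad w_n:=\sfs\,2^{-n}\sqrt{2\pi n}.
\]
For a point process $\xi$ we write $\xi(f)=\int f\,d\xi$.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds and $0\leq\alpha<\alpha_*$. Then, for every continuous and compactly supported $\varphi:\bbR\to[0,\infty)$,
\begin{equation}\label{eq:laplace}
\lim_{n\to\infty}\bbE\,e^{-\xi_n(\varphi)}=\exp\Big(-\int_\bbR\big(1-e^{-\varphi(x)}\big)\,dx\Big).
\end{equation}
\end{theorem}

The right-hand side is the Laplace functional of the Poisson process of intensity one, so $\xi_n$ converges in distribution to that process in the vague topology \cite[Chapter 4]{Kallenberg}. Theorem \ref{thm:main} is thus the main result of \cite{DRH}, Theorem 2 there, with $\alpha_0$ any number in $(0,\alpha_*)$.

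\subsection{Resonances and anti-resonances}

The proof requires that few levels are very close to another level (a \emph{resonance}) or to the negative of a level (an \emph{anti-resonance}). We count both at once:
\[
\caN_n(\delta):=\#\{(i,j):i\neq j,\ |E_i-E_j|\leq\delta\}+\#\{(i,j):|E_i+E_j|\leq\delta\}.
\]

\begin{theorem}\label{thm:res}
Suppose that Assumption \ref{ass} holds and $0\leq\alpha<\alpha_*$. For every $0<\tau<\frac12$ there is $c>0$ such that
\[
\sup_n\,n^c\,2^{-n}\,\bbE\,\caN_n(\tau^n)<\infty,\qquad\text{and}\qquad\sup_n\,n^c\,2^{-n}\caN_n(\tau^n)<\infty\quad\text{almost surely}.
\]
\end{theorem}

Since $\alpha^\theta<\frac12$ for $\alpha<\alpha_*$ and $\theta\in(\frac23,1)$, this contains, with a rate, both Theorem 3 of \cite{DRH} and the analogous theorem on anti-resonances in Section 4 of that paper.

\subsection{Remarks}

\begin{enumerate}
\item We do not expect $\alpha_*$ to be sharp: the transition is predicted to occur at $1/\sqrt2$ \cite{DRHuv,SV}. For comparison, the proof in \cite{DRH}, whose constants were not optimized, requires $4\alpha^{1-\theta}<e^{-384}$ with $\theta\in(\frac23,1)$.
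\item All we use about $X_1X_i$ is that it is a deterministic Hermitian matrix of norm at most one, acting on the first $i$ spins. Both theorems hold for any such interaction.
\item The localization of eigenvectors, Theorem 1 of \cite{DRH}, is neither used nor reproved here.
\end{enumerate}

\subsection{Short outline of the proofs}\label{sec:outline}

\subsubsection{Resonances}

For a Hermitian matrix $A$ with eigenvalues $e_1,\dots,e_d$, and $\epsilon>0$, we define the \emph{logarithmic energy}
\begin{equation}\label{eq:Phi}
\Phi_\epsilon(A):=\sum_{a<b}\log\Big(1+\frac{\epsilon^2}{(e_a-e_b)^2}\Big)\in[0,\infty].
\end{equation}
It increases with $\epsilon$, and it is finite exactly when $A$ has simple spectrum. We apply it to $H_n\oplus(-H_n)$, whose resonances are the resonances and anti-resonances of $H_n$. We show that, for an exponentially small $\epsilon$, the mean energy per level grows by a factor of about $1+\kappa/n$ when the $n$-th spin is added, where $\kappa<1$. It is therefore $O(n^\kappa)$. A gap that is exponentially smaller than $\epsilon$ costs an energy of order $n$, so such gaps are rare.

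From \cite[Section 3]{DRH} we take the idea of adding a spin in two half-steps, and the insight that averaging over $g_n$ lets the logarithm of a gap grow by only a factor $1+O(1/n)$. Here this is proved for the whole spectrum at once, so that no clusters or non-resonance events have to be introduced. We write $\Phi_\epsilon$ in terms of determinants on antisymmetric tensors, by means of the operator used in \cite[Appendix A]{DRH} to exclude exact degeneracies. Discriminants were used earlier for level-spacing estimates in \cite{IM,DE}.

\subsubsection{Poisson statistics}

As in \cite[Section 5.3]{DRH}, we switch off the coupling of the last $N$ spins, with $N$ proportional to $n$. The levels are then linear in the fields of these spins. Theorem \ref{thm:res} implies that the levels near zero have nearly orthogonal spin configurations. We now add an exponentially small Gaussian vector to the fields. This hardly changes their law, but it moves the levels near zero by almost independent Gaussian steps, each as large as $L$ mean spacings. For large $L$, such steps turn a process with a well-defined density into a Poisson process, and two moments suffice to control the density.

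That independent displacements lead to a Poisson process is classical \cite{Dobrushin,Stone,Liggett}. The idea of producing them by perturbing the disorder is due to Biskup and Louidor \cite{BL}. Subag and Zeitouni \cite{SZ} combined it with two moments to find the extremal process of a spherical spin glass. We adapt their scheme to the bulk of the spectrum. A direct estimate replaces the appeal to Liggett's theorem made in those papers.

\subsection{Plan of the paper}

Section \ref{sec:res} proves Theorem \ref{thm:res}, Section \ref{sec:moments} computes the two moments, and Section \ref{sec:main} proves Theorem \ref{thm:main}.

\subsection{Conventions}\label{sec:conv}

Constants $C$ may depend on $\alpha$ and $H_B$, and in Section \ref{sec:res} also on $\tau$. The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed. Apart from the basic limit theorems of probability, we use the following standard facts.
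\begin{enumerate}
\item The ordered eigenvalues of Hermitian matrices $A,B$ differ by at most $\|A-B\|$ (Weyl's inequality). On positive semidefinite matrices, $\log\det$ is increasing and concave. See \cite{HJ}.
\item Let $p_k$ be the density of a sum of $k$ independent uniform variables on $[-\frac12,\frac12]$, and let $\gamma_t$ be the centered Gaussian density of variance $\sfs^2t$. Then $p_k\leq1$, and the local limit theorem \cite[\S46]{GK} states that
\begin{equation}\label{eq:lclt}
\sqrt k\,\|p_k-\gamma_k\|_\infty\to0\qquad\text{as }k\to\infty.
\end{equation}
\item By Hoeffding's inequality \cite{Hoeffding}, the fraction of pairs $\sigma,\sigma'\in\{\pm1\}^N$ with $|\sigma\cdot\sigma'|>N^{3/4}$ is at most $2e^{-\sqrt N/2}$.
\end{enumerate}

\section{Dissolution of resonances}\label{sec:res}

\subsection{Averaging over one coupling}

Throughout this section, $g$ is uniform on $[-\frac12,\frac12]$. The key estimate holds for arbitrary matrices, with no dependence on their size.

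\begin{proposition}\label{prop:avg}
Let $A,V$ be Hermitian matrices of the same size and let $\epsilon,t>0$. If $\|V\|\leq\epsilon\,e^{-t/2}$, then
\[
\bbE\,\Phi_\epsilon(A+gV)\leq\Big(1+\frac1t\Big)\Phi_{2\epsilon}(A).
\]
\end{proposition}

\subsection{Deducing Theorem \ref{thm:res} from Proposition \ref{prop:avg}}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Since $\alpha<\alpha_*$, we can choose $\beta\in(\tau,\frac12)$ and $\kappa\in(0,1)$ with $\alpha\leq\beta e^{-1/(2\kappa)}$. Write $k=n-n_B$ and set
\[
\epsilon_n:=\beta^k,\qquad\widehat H_n:=H_n\oplus(-H_n),\qquad F_n:=2^{-n}\Phi_{\epsilon_n}(\widehat H_n).
\]
By Assumption \ref{ass}, $F_{n_B}$ is a finite constant. For $n>n_B$, let $A_n$ be the matrix $\widehat H_n$ with $g_n$ set to zero.

\medskip\noindent\textbf{Step 1: averaging over $g_n$.} We have $\widehat H_n=A_n+g_nV_n$, where $V_n$ is deterministic and $\|V_n\|=\alpha^k\leq\epsilon_ne^{-k/(2\kappa)}$. Proposition \ref{prop:avg} with $t=k/\kappa$, together with $2\epsilon_n\leq\epsilon_{n-1}$, gives
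\[
\bbE\big[\Phi_{\epsilon_n}(\widehat H_n)\,\big|\,\caF_{n-1},h_n\big]\leq\Big(1+\frac\kappa k\Big)\Phi_{\epsilon_{n-1}}(A_n).
\]

\noindent\textbf{Step 2: averaging over $h_n$.} Let $e_1,\dots,e_{2^n}$ be the eigenvalues of $\widehat H_{n-1}$. Those of $A_n$ are $e_a\pm h_n$, so for any $\epsilon>0$,
\[
\Phi_\epsilon(A_n)=2\,\Phi_\epsilon(\widehat H_{n-1})+\sum_{a,b=1}^{2^n}\log\Big(1+\frac{\epsilon^2}{(e_a-e_b+2h_n)^2}\Big).
\]
Since $\int_\bbR\log(1+\epsilon^2/x^2)\,dx=2\pi\epsilon$, each of the $4^n$ terms of the sum has average at most $\pi\epsilon$ over $h_n$. Combining the two steps,
\begin{equation}\label{eq:recursion}
\bbE[F_n\,|\,\caF_{n-1}]\leq\Big(1+\frac\kappa k\Big)(F_{n-1}+b_n),\qquad b_n:=\pi\,2^n\epsilon_{n-1}.
\end{equation}

\noindent\textbf{Step 3: iteration.} The $b_n$ are summable because $\beta<\frac12$. By \eqref{eq:recursion},
\[
S_n:=F_n\prod_{j=1}^k\Big(1+\frac\kappa j\Big)^{-1}+\sum_{i>n}b_i
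\]
is a nonnegative supermartingale with finite initial value. Hence it is bounded in expectation and almost surely. Moreover, $F_n\leq Cn^\kappa S_n$.

Finally, $\caN_n(\tau^n)$ is exactly the number of unordered pairs of eigenvalues of $\widehat H_n$ at distance at most $\tau^n$. As $\epsilon_n\geq\beta^n$, each such pair contributes at least $2n\log(\beta/\tau)$ to $\Phi_{\epsilon_n}(\widehat H_n)$. Therefore
\[
2^{-n}\caN_n(\tau^n)\leq\frac{F_n}{2n\log(\beta/\tau)}\leq Cn^{\kappa-1}S_n,
\]
which proves the theorem with $c=1-\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:avg}}

\subsubsection{Preliminaries}

\begin{lemma}\label{lem:det}
For every square matrix $K$ and every $t>0$,
\[
\bbE\log|\det(1+gK)|^2\geq-\frac1t\log\det(1+e^tK^*K).
\]
\end{lemma}

\begin{proof}
First let $\lambda\in\bbC$ and $r=|\lambda|/2$. Since $g$ is symmetric,
\[
\bbE\log|1+g\lambda|^2=\bbE\log|1-g^2\lambda^2|\geq\bbE\log\big|1-g^2|\lambda|^2\big|=\int_0^1\log|1-r^2y^2|\,dy=:I(r).
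\]
For $r\leq1$, concavity of the logarithm gives $I(r)\geq r^2I(1)=(2\log2-2)r^2\geq-r^2$. For $r>1$, we use $(r+1)\log(r+1)\geq2r\log2$ and $x\log x\geq-1/e$ to get
\[
I(r)=\frac{(r+1)\log(r+1)+(r-1)\log(r-1)}{r}-2\geq2\log2-\frac1e-2>-1.
\]
By concavity again, $\log(1+e^ty)\geq\min(1,y)\log(1+e^t)\geq t\min(1,y)$ for $y\geq0$. Hence
\[
\bbE\log|1+g\lambda|^2\geq-\min(1,|\lambda|^2)\geq-\frac1t\log\big(1+e^t|\lambda|^2\big).
\]
We sum this over the eigenvalues $\lambda_j$ of $K$, counted with algebraic multiplicity. It remains to see that $\prod_j(1+e^t|\lambda_j|^2)\leq\det(1+e^tK^*K)$, which is a case of Weyl's majorant theorem \cite{Weyl}. For a direct proof, take an orthonormal basis in which $K$ is triangular. By the Cauchy--Binet formula,
\[
\det(1+e^tK^*K)=\sum_{|J|=|J'|}e^{t|J|}\,|\det K_{J,J'}|^2\geq\sum_Je^{t|J|}\,|\det K_{J,J}|^2=\prod_j\big(1+e^t|\lambda_j|^2\big),
\]
where $K_{J,J'}$ is the submatrix with rows in $J$ and columns in $J'$.
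\end{proof}

\subsubsection{Main part of the proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
We may assume that $A$ has simple spectrum, since otherwise $\Phi_{2\epsilon}(A)=\infty$.

\medskip\noindent\textbf{Step 1: the energy as a ratio of determinants.} Let $A$ be $d\times d$, and let $\Lambda\subset\bbC^d\otimes\bbC^d$ be the subspace of antisymmetric tensors. Define $M,W:\Lambda\to\bbC^d\otimes\bbC^d$ by
\[
M:=(A\otimes1-1\otimes A)|_\Lambda,\qquad W:=(V\otimes1-1\otimes V)|_\Lambda,
\]
so that $\|W\|\leq2\epsilon\,e^{-t/2}$. On $\Lambda$, set $Q_g:=(M+gW)^*(M+gW)$ and $Q:=Q_0$. If $f_a$ are orthonormal eigenvectors of $A+gV$, with eigenvalues $e_a$, then
\[
(M+gW)(f_a\otimes f_b-f_b\otimes f_a)=(e_a-e_b)(f_a\otimes f_b+f_b\otimes f_a).
\]
So the eigenvalues of $Q_g$ are the numbers $(e_a-e_b)^2$ with $a<b$. In particular $Q>0$, and
\begin{equation}\label{eq:ratio}
\Phi_\epsilon(A+gV)=\log\det(Q_g+\epsilon^2)-\log\det Q_g,\qquad\Phi_{2\epsilon}(A)=\log\det(1+4\epsilon^2Q^{-1}).
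\end{equation}

\noindent\textbf{Step 2: the first determinant.} We have $\bbE\,Q_g=Q+\frac1{12}W^*W\leq Q+\epsilon^2$. By Jensen's inequality,
\begin{equation}\label{eq:upper}
\bbE\log\det(Q_g+\epsilon^2)\leq\log\det(Q+4\epsilon^2)=\log\det Q+\Phi_{2\epsilon}(A).
\end{equation}

\noindent\textbf{Step 3: the second determinant.} The map $U:=MQ^{-1/2}$ is an isometry, so $UU^*\leq1$. The matrix $K:=U^*WQ^{-1/2}$ on $\Lambda$ satisfies
\[
U^*(M+gW)=(1+gK)\,Q^{1/2},\qquad e^tK^*K\leq e^t\|W\|^2Q^{-1}\leq4\epsilon^2Q^{-1}.
\]
From $Q_g\geq(M+gW)^*UU^*(M+gW)$ we get $\det Q_g\geq|\det(1+gK)|^2\det Q$. Lemma \ref{lem:det} now yields
\begin{equation}\label{eq:lower}
\bbE\log\det Q_g\geq\log\det Q-\frac1t\log\det(1+4\epsilon^2Q^{-1})=\log\det Q-\frac1t\Phi_{2\epsilon}(A).
\end{equation}
By \eqref{eq:ratio}, subtracting \eqref{eq:lower} from \eqref{eq:upper} proves the proposition.
\end{proof}

\section{Moments: the semi-perturbed process}\label{sec:moments}

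\subsection{Setup}

From now on the hypotheses of Theorem \ref{thm:main} hold and $n$ is large. Put $N:=\lfloor n/3\rfloor$ and $m:=n-N$. Since $\alpha^2<\frac18<(\frac25)^2$,
\begin{equation}\label{eq:scales}
\alpha^{m-n_B}=o(w_n),\qquad w_n=o\big((2/5)^m\big).
\end{equation}
Let $\widetilde H_n:=H_m+\sum_{i=m+1}^nh_iZ_i$. Then
\begin{equation}\label{eq:approx}
\|H_n-\widetilde H_n\|\leq\alpha^{m-n_B}.
\end{equation}
In the rest of the paper, $E_\mu$ with $1\leq\mu\leq2^m$ are the eigenvalues of $H_m$. They are $\caF_m$-measurable, while $h:=(h_{m+1},\dots,h_n)$ is independent of $\caF_m$. The rescaled eigenvalues of $\widetilde H_n$ are labeled by $a=(\mu,\sigma)$ with $\sigma\in\{\pm1\}^N$, and they form the \emph{semi-perturbed process}:
\[
x_a:=\frac{E_\mu+\sigma\cdot h}{w_n},\qquad\tilde\xi_n:=\sum_a\delta_{x_a}.
\]
The \emph{overlap} of $a=(\mu,\sigma)$ and $b=(\mu',\sigma')$ is $q_{ab}:=\sigma\cdot\sigma'/N$. We call the pair $(a,b)$ \emph{typical} if $|q_{ab}|\leq N^{-1/4}$; this forces $a\neq b$. For $R\geq1$, let $\caW:=\{a:|x_a|\leq R\}$.

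\subsection{Main result}

\begin{proposition}\label{prop:moments}
Fix $R\geq1$.
\begin{enumerate}
\item For every integrable $f\geq0$, we have $\bbE\,\tilde\xi_n(f)\leq C\int f$ and $\bbE\,\tilde\xi_n(f)\to\int f$.
\item The expected number of non-typical pairs $(a,b)$ with $a,b\in\caW$ and $a\neq b$ tends to zero.
\item For every bounded measurable $f\geq0$ supported in $[-R,R]$, we have $\bbE\big(\tilde\xi_n(f)-\int f\big)^2\to\int f^2$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:moments}}

\subsubsection{Density of states}

Define the $\caF_m$-measurable function
\[
\rho_n(x):=2^Nw_n\sum_\mu\gamma_N(w_nx-E_\mu)=\sqrt{\frac nN}\;2^{-m}\sum_\mu\exp\Big(-\frac{(E_\mu-w_nx)^2}{2\sfs^2N}\Big).
\]

\begin{lemma}\label{lem:dos}
We have $0\leq\rho_n\leq2$ for large $n$, and $\rho_n(x)\to1$ almost surely for every $x$.
\end{lemma}

\begin{proof}
The bound holds because $n/N\to3$. The empirical eigenvalue distribution of $(\sfs\sqrt N)^{-1}\sum_{i=n_B+1}^mh_iZ_i$ has characteristic function $\prod_i\cos(th_i/(\sfs\sqrt N))$. By the law of large numbers, $\sum_ih_i^2/(\sfs^2N)\to2$ almost surely, and on this event the product tends to $e^{-t^2}$ for all $t$. So the distribution converges weakly to the centered Gaussian law $\nu$ of variance $2$. Since $\|H_m-\sum_ih_iZ_i\|\leq C$, Weyl's inequality shows that the empirical distribution of the numbers $(E_\mu-w_nx)/(\sfs\sqrt N)$ has the same limit. Hence $\rho_n(x)\to\sqrt3\int e^{-y^2/2}\,\nu(dy)=1$.
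\end{proof}

\subsubsection{Main part of the proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
All densities below are conditional on $\caF_m$, and all error terms are deterministic and uniform in the arguments. We repeatedly use that $2^nw_n=\sfs\sqrt{2\pi n}$.

\medskip\noindent\textbf{Step 1: one level.} The density of $x_a$ at $x$ is $w_np_N(w_nx-E_\mu)$. By \eqref{eq:lclt}, it is at most $C2^{-n}$, and its sum over $a$ is $\rho_n(x)+o(1)$. Item 1 follows from Lemma \ref{lem:dos} and dominated convergence.

\medskip\noindent\textbf{Step 2: pairs with $\sigma'=\pm\sigma$.} Let $a\neq b$ both lie in $\caW$. If $\sigma'=\sigma$, then $\mu\neq\mu'$ and $|E_\mu-E_{\mu'}|\leq2Rw_n$. If $\sigma'=-\sigma$, then $|E_\mu+E_{\mu'}|\leq2Rw_n$. By \eqref{eq:scales}, for large $n$ this leaves at most $\caN_m((2/5)^m)$ choices for $\mu,\mu'$ and the sign. There are $2^N$ choices for $\sigma$, and $\bbP(a\in\caW\,|\,\caF_m)\leq CR\,2^{-n}$ by Step 1. So the expected number of such pairs is at most
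\[
CR\,2^{-m}\,\bbE\,\caN_m\big((2/5)^m\big),
\]
which tends to zero by Theorem \ref{thm:res}.

\medskip\noindent\textbf{Step 3: the other non-typical pairs.} Suppose that $\sigma,\sigma'$ differ at $d$ sites, with $0<d<N$. Then $(\sigma\cdot h,\sigma'\cdot h)=(Y+Y',Y-Y')$, where $Y$ and $Y'$ are the sums of $\sigma_ih_i$ over the sites where $\sigma,\sigma'$ agree and differ, respectively. These sums are independent, so the density of $(\sigma\cdot h,\sigma'\cdot h)$ at $(y,y')$ is
\begin{equation}\label{eq:joint}
\frac12\,p_{N-d}\Big(\frac{y+y'}2\Big)\,p_d\Big(\frac{y-y'}2\Big).
\end{equation}
It is at most $\frac12$, so $\bbP(a,b\in\caW)\leq2R^2w_n^2$. By Hoeffding's inequality there are at most $2\cdot4^ne^{-\sqrt N/2}$ non-typical pairs. Those with $\sigma'\neq\pm\sigma$ thus contribute at most $CR^2ne^{-\sqrt N/2}=o(1)$. With Step 2, this proves item 2.

\medskip\noindent\textbf{Step 4: typical pairs.} For these, $|d-N/2|\leq N^{3/4}$. By \eqref{eq:lclt}, both $p_d$ and $p_{N-d}$ equal $\gamma_{N/2}+o(N^{-1/2})$ in the supremum norm, uniformly in such $d$. Hence \eqref{eq:joint} equals
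\[
\frac12\,\gamma_{N/2}\Big(\frac{y+y'}2\Big)\,\gamma_{N/2}\Big(\frac{y-y'}2\Big)+o(1/n)=\gamma_N(y)\,\gamma_N(y')+o(1/n).
\]
Typicality depends only on $(\sigma,\sigma')$, and it holds for $4^N(1-o(1))$ of these pairs. The densities of $(x_a,x_b)$ at $(x,x')$, summed over the typical pairs, therefore give
\[
(1-o(1))\,\rho_n(x)\rho_n(x')+4^nw_n^2\,o(1/n)=\rho_n(x)\rho_n(x')+o(1).
\]
For $f$ as in item 3, Lemma \ref{lem:dos}, dominated convergence and item 2 now show that $\bbE\sum_{a\neq b}f(x_a)f(x_b)\to(\int f)^2$. By item 1, $\bbE\sum_af(x_a)^2\to\int f^2$ and $\bbE\,\tilde\xi_n(f)\to\int f$. Expanding the square proves item 3.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\varphi$ and let $\psi:=1-e^{-\varphi}$, which takes values in $[0,1]$. Fix also $L,R\geq1$, and define
\[
u(x):=\bbE\,\psi(x+LG),\qquad u_R:=u\,\chi_{[-R,R]},
\]
where $G$ is a standard Gaussian variable and $\chi$ denotes an indicator function. Then
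\begin{equation}\label{eq:u}
0\leq u\leq1,\qquad\int u=\int\psi,\qquad\int u^2\leq\|u\|_\infty\int u\leq\frac1L\Big(\int\psi\Big)^2.
\end{equation}

\noindent\textbf{Step 1: passing to the semi-perturbed process.} By \eqref{eq:scales}, \eqref{eq:approx} and Weyl's inequality, the ordered points of $\xi_n$ and $\tilde\xi_n$ differ by a deterministic $o(1)$. Since $\varphi$ is uniformly continuous with compact support, $|\xi_n(\varphi)-\tilde\xi_n(\varphi)|\leq o(1)\,\tilde\xi_n(\chi_J)$ for a fixed bounded interval $J$. By item 1 of Proposition \ref{prop:moments},
\begin{equation}\label{eq:s1}
\bbE\,e^{-\xi_n(\varphi)}=\bbE\,e^{-\tilde\xi_n(\varphi)}+o(1)=\bbE\prod_a\big(1-\psi(x_a)\big)+o(1).
\end{equation}

\noindent\textbf{Step 2: perturbing the fields.} Let $v$ be a standard Gaussian vector in $\bbR^N$, independent of everything else. Replacing $h$ by $h+Lw_nv/\sqrt N$ turns $x_a$ into
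\[
x_a+LG_a,\qquad G_a:=\sigma\cdot v/\sqrt N.
\]
The $G_a$ are jointly Gaussian, centered and independent of the disorder, with covariances $q_{ab}$ and variances one. Translating the uniform law on a unit cube by a vector $y$ changes it by at most $\sum_i|y_i|$ in total variation. We apply this conditionally on $\caF_m$ and $v$, and we get
\begin{equation}\label{eq:s2}
\Big|\bbE\prod_a\big(1-\psi(x_a)\big)-\bbE\prod_a\big(1-\psi(x_a+LG_a)\big)\Big|\leq Lw_n\sqrt N=o(1).
\end{equation}

\noindent\textbf{Step 3: discarding distant levels.} All factors lie in $[0,1]$, so restricting the last product to $a\in\caW$ changes its expectation by at most
\begin{equation}\label{eq:s3}
\bbE\sum_{a\notin\caW}\psi(x_a+LG_a)=\bbE\,\tilde\xi_n(u-u_R)\leq C\int_{|x|>R}u.
\end{equation}

\noindent\textbf{Step 4: independence of the displacements.} Fix $\ell\geq1$. Consider the event that $|\caW|\leq\ell$ and that all pairs of distinct elements of $\caW$ are typical. It depends only on the disorder. By items 1 and 2 of Proposition \ref{prop:moments}, its complement has probability at most $CR/\ell+o(1)$.

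On this event, conditionally on the disorder, $(G_a)_{a\in\caW}$ is a centered Gaussian vector of dimension at most $\ell$, whose covariance matrix is entrywise within $N^{-1/4}$ of the identity. In a fixed dimension, the centered Gaussian law is continuous in total variation as a function of a nondegenerate covariance, by Scheff\'e's lemma. So we may replace these $G_a$ by independent standard Gaussians, with an error $o(1)$ that is uniform on the event. Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\begin{equation}\label{eq:s4}
\bbE\prod_{a\in\caW}\big(1-\psi(x_a+LG_a)\big)=\bbE\prod_a\big(1-u_R(x_a)\big)+o(1).
\end{equation}

\noindent\textbf{Step 5: conclusion.} For numbers $y_a\in[0,1]$ we have $|\prod_a(1-y_a)-e^{-\sum_ay_a}|\leq\sum_ay_a^2$. Since $e^{-y}$ is $1$-Lipschitz on $[0,\infty)$ and $\int u=\int\psi$, it follows that
\[
\Big|\prod_a\big(1-u_R(x_a)\big)-e^{-\int\psi}\Big|\leq\tilde\xi_n(u_R^2)+\Big|\tilde\xi_n(u_R)-\int u_R\Big|+\int_{|x|>R}u.
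\]
We take expectations, using item 1 of Proposition \ref{prop:moments} for the first term, and item 3 with the Cauchy--Schwarz inequality for the second. Together with \eqref{eq:s1}--\eqref{eq:s4}, this gives
\[
\limsup_{n\to\infty}\Big|\bbE\,e^{-\xi_n(\varphi)}-e^{-\int\psi}\Big|\leq\int u^2+\Big(\int u^2\Big)^{1/2}+C\int_{|x|>R}u.
\]
The left-hand side depends on neither $R$ nor $L$. By \eqref{eq:u}, the right-hand side tends to zero when we let first $R\to\infty$ and then $L\to\infty$. This proves \eqref{eq:laplace}.\qed

\end{document}
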